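# Annotated Dependency Pairs for Full Almost-Sure Termination of Arbitrary Probabilistic Term Rewrite Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The annotated dependency pair framework of Kassing and Giesl proves almost-sure termination (AST) for full rewriting only if no rule duplicates a variable. We remove this restriction. Our chain criterion holds for all probabilistic term rewrite systems, and our processors handle duplication by weights that bound the expected number of copies. The key is a minimality property that holds in every single infinite rewrite sequence. It also yields usable rules and a subterm criterion for full AST, which were unavailable even without duplication. As consequences, we extend the original chain criterion to a class of duplicating systems and prove that AST is modular for non-duplicating systems with shared constructors.

## 1 Introduction

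Most automated termination proofs for term rewrite systems (TRSs) rest on dependency pairs (DPs) [1,7,8], which split a proof into one sub-problem per recursive component. For probabilistic TRSs (PTRSs) [2,3], the corresponding goal is *almost-sure termination* (AST): however the redexes are chosen, the infinite evaluations must have probability 0.

*Annotated dependency pairs* (ADPs) were introduced in [9] for innermost evaluation. Kassing and Giesl [10] carried them over to full rewriting. Their framework has two limitations, both of which remain in its journal version [11].

First, the chain criterion requires a *non-duplicating* PTRS, or a *weakly spare* one if only basic start terms are considered. As observed in [10], allowing rules to duplicate annotations repairs the criterion but makes the main processors unsound. Second, one cannot assume that the arguments of the contracted redexes are AST. For lack of such a minimality property, the framework has neither usable rules nor a subterm criterion for full AST.

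Other approaches do not close this gap. The reductions from full to innermost AST in [12] need non-overlapping rules and exclude the duplication of redexes. Interpretations applied directly to the rules [2] must be strictly monotonic. Duplication is also the central difficulty for probabilistic recursion schemes, where [4] obtains decidability by bounding it with types.

Our running example is the following PTRS $\mathcal R_{\sf gw}$, where $0<p<1$. It generates a random tree with a geometrically distributed number of children per inner node.

$$
\begin{aligned}
\mathsf{tree}&\to\{p:\mathsf{node}(\mathsf{rep}(\mathsf{geo},\mathsf{tree})),\ 1-p:\mathsf{leaf}\}
&\mathsf{rep}(\mathsf 0,y)&\to\{1:\mathsf{nil}\}\\
\mathsf{geo}&\to\{\tfrac12:\mathsf 0,\ \tfrac12:\mathsf s(\mathsf{geo})\}
&\mathsf{rep}(\mathsf s(x),y)&\to\{1:\mathsf{cons}(y,\mathsf{rep}(x,y))\}
\end{aligned}
$$

Here an unevaluated recursive call can be copied an unbounded number of times, so the criteria of [10,11,12] do not apply. We will see that $\mathcal R_{\sf gw}$ is AST iff $p\le\frac12$, and that our processors prove AST in this whole range.

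Our results are as follows.

- Every infinite rewrite sequence contains a *minimal thread* (Thm. 6). Taking minimal threads as chains gives a chain criterion for **all** PTRSs (Thm. 8).
- For these chains, the processors of [10] have sound counterparts without any restriction on the rules. We also obtain usable rules and a subterm criterion for arguments that are not copied. This side condition cannot be dropped (Ex. 20).
- The chain criterion of [10] holds with its original definitions whenever no recursive call occurs in an argument that can be copied (Thm. 21).
- AST is modular for non-duplicating PTRSs with shared constructors (Thm. 22).

Annotations and the format of the processors come from [9,10]. Usable rules with argument filters and the subterm criterion adapt [7] and [8], and the supermartingale condition goes back to [13].

Sect. 2 fixes notation, and Sect. 3 develops minimal threads and the chain criterion. Sect. 4 presents the processors and Sect. 5 the two consequences. Sect. 6 concludes. All proofs are in App. A.

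## 2 Preliminaries

### 2.1 Term Rewriting

Terms are built over a finite signature. We write $\mathrm{Pos}(t)$ for the positions of $t$, $t|_q$ for the subterm at $q$, and $\le$ for the prefix order on positions. If $q\le q'$, then $q$ is *above* $q'$ and $q'$ is *below* $q$. Incomparable positions are *parallel*.

An *argument* is a pair $(f,i)$ with $1\le i\le\mathrm{arity}(f)$. In a term $t$, the position $q'$ *lies in the argument $(f,i)$ of $q$* if $t|_q$ has the root $f$ and $q.i\le q'$.

### 2.2 Probabilistic Term Rewriting

A PTRS $\mathcal R$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$. Here $\ell$ is not a variable, all variables of the $r_j$ occur in $\ell$, all $p_j$ are positive, and $\sum_jp_j=1$. If $t|_\pi=\ell\sigma$, then the rule rewrites $t$ to $t[r_j\sigma]_\pi$ with probability $p_j$. The ordinary TRS of all rules $\ell\to r_j$ is $\mathrm{np}(\mathcal R)$.

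$\mathcal R$ is *non-duplicating* if no variable occurs more often in some $r_j$ than in the corresponding $\ell$. The roots of left-hand sides are the *defined* symbols, and all other symbols are *constructors*. A term is *basic* if its root is its only position with a defined symbol.

A *rewrite sequence tree* (RST) is a possibly infinite tree of terms. Each inner node comes with a rule and a position, and its children are the $k$ results of that step. The branching probabilities induce a probability measure on the maximal paths. $\mathcal R$ is **AST** if in every RST the infinite paths have probability 0. It is **bAST** if this holds for all RSTs whose root is a basic term. We say that *almost no* path has a property if the paths having it are contained in a null set.

A *run* is an infinite path $t_0\to t_1\to\cdots$ of an RST. Its step $n$ leads from $t_n$ to $t_{n+1}$, and $\pi_n$ always denotes the position of this step.

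### 2.3 The Existing Chain Criterion

For every defined symbol $f$ there is an annotated symbol $f^\#$, also written $F$. The term $t^\#$ results from $t$ by annotating its root. $\mathcal{DP}(\mathcal R)$ results from $\mathcal R$ by annotating all defined symbols in right-hand sides.

In [10], a step with $\mathcal{DP}(\mathcal R)$ at position $\pi$ of an annotated term is an ordinary step that treats annotations as follows.

- Annotations outside the redex are kept.
- The annotations of $r_j$ are introduced iff $\pi$ is annotated.
- For each $j$ and each variable position of $\ell$, one may select *at most one* occurrence of that variable in $r_j$. It inherits the annotations below this variable position.

A *chain tree* is a tree of such steps in which every infinite path has infinitely many steps at annotated positions. We call $\mathcal{DP}(\mathcal R)$ **CT-AST** if the infinite paths have probability 0 in all chain trees. We call it **CT-bAST** if this holds for all chain trees that start with $t^\#$ for a basic term $t$.

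$\mathcal R$ is *weakly spare* if, in evaluations from basic terms, every variable that occurs more often in some $r_j$ than in $\ell$ is only instantiated by normal forms.

**Theorem 1 (Chain Criterion of [10]).** *A non-duplicating PTRS $\mathcal R$ is AST iff $\mathcal{DP}(\mathcal R)$ is CT-AST. A weakly spare PTRS $\mathcal R$ is bAST iff $\mathcal{DP}(\mathcal R)$ is CT-bAST.*

## 3 Annotated Dependency Pairs with Duplication

From now on, $\mathcal R$ is an arbitrary fixed PTRS.

### 3.1 Copying Arguments

A *slot* of a rule is a variable position of its left-hand side $\ell$. Once and for all, we declare each variable position of each $r_j$ to be a *copy* of exactly one slot with the same variable. If a variable occurs at most as often in $r_j$ as in $\ell$, we choose different slots for its different occurrences in $r_j$. For left-linear rules there is nothing to choose.

**Definition 2 (Copying and Affine Arguments).** The *copying arguments* form the least set with the following property, where a position is called *copying* if it lies in a copying argument of some position above it:

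> If a slot lies in the argument $(f,i)$ of the root of $\ell$, and in some $r_j$ it has at least two copies or a copy at a copying position, then $(f,i)$ is copying.

All other arguments are *affine*.

This set is computable by a fixed-point iteration. It is empty if $\mathcal R$ is non-duplicating. For $\mathcal R_{\sf gw}$, it only contains $(\mathsf{rep},2)$.

### 3.2 Threads and Minimality

**Definition 3 (Parents and Threads).** Let step $n$ of a run replace $\ell\sigma$ by $r\sigma$. The *parent* $\bar q\in\mathrm{Pos}(t_n)$ of $q\in\mathrm{Pos}(t_{n+1})$ is

- $q$, if $q$ is not below $\pi_n$;
- $\pi_n$, if $q=\pi_n.q'$ for a non-variable position $q'$ of $r$ (then $q$ is *created*);
- $\pi_n.\rho.\chi$, if $q=\pi_n.\rho'.\chi$ for a copy $\rho'$ of the slot $\rho$.

Iterating the parent map gives the *ancestor* $\mathrm{anc}_m(q)\in\mathrm{Pos}(t_m)$ of a position of $t_n$, for $m\le n$.

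A *thread* is a sequence $\alpha=(\alpha_n)_{n\ge0}$ with $\alpha_n\in\mathrm{Pos}(t_n)$ such that $\alpha_n$ is the parent of $\alpha_{n+1}$. It *fires* at $n$ if $\alpha_n=\pi_n$, and it is *active* if it fires infinitely often.

An active thread is thus an infinite sequence of function calls inside a run. A run can have many active threads, and we must decide which one to hold responsible for non-termination.

**Definition 4 (Minimal Thread).** Let $\alpha\le\beta$ mean that $\alpha_n\le\beta_n$ for all $n$. Suppose that $\alpha<\beta$. Then $\alpha$ *copies* $\beta$ if $\beta_n$ lies in a copying argument of $\alpha_n$ whenever $\alpha_n\ne\beta_n$. Otherwise $\alpha$ *consumes* $\beta$.

A thread is *minimal* if it is active, no active thread copies it, and it consumes no active thread.

**Example 5.** Let $\mathcal R_{\sf f}$ consist of the $\mathsf{geo}$-rule and
$$\mathsf f(\mathsf s(x))\to\{1:\mathsf c(\mathsf f(x),\mathsf f(x),\mathsf f(x))\}.$$
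Consider the run $\mathsf f(\mathsf{geo})\to\mathsf f(\mathsf s(\mathsf{geo}))\to\mathsf c(\mathsf f(\mathsf{geo}),\dots)\to\cdots$ that always continues in the first argument of $\mathsf c$. It has an active $\mathsf f$-thread and an active $\mathsf{geo}$-thread. The former copies the latter, so the $\mathsf f$-thread is minimal.

With the rule $\mathsf f(\mathsf s(x))\to\{1:\mathsf f(x)\}$ instead, the $\mathsf f$-thread would consume the $\mathsf{geo}$-thread. Then the $\mathsf{geo}$-thread would be minimal.

So responsibility moves outwards through copying arguments and inwards through affine ones. The central result of this paper is that both demands can always be met together.

**Theorem 6 (Minimality Property).** *Every run has a minimal thread.*

This is compatible with the failure of minimality noted in [10]. Thm. 6 does not say that the arguments of a redex are AST. It only describes what happens to them in the given run.

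### 3.3 ADPs and Chains

A *call site* consists of a rule, an index $j$, and a position $q$ of a defined symbol in $r_j$. Its *dependency pair* is $\ell^\#\to(r_j|_q)^\#$. If an active thread $\alpha$ fires at $n$, then $\alpha_{n+1}=\pi_n.q$ for a call site $q$ of the applied right-hand side. We say that $\alpha$ *uses* this call site.

**Definition 7 (ADP Problems and Chains).** An *ADP problem* $\mathcal P$ is a set of call sites. Equivalently, it is $\mathcal R$ with these positions annotated, so $\mathcal{DP}(\mathcal R)$ is the set of all call sites.

A *$\mathcal P$-chain* is a minimal thread that, from some step on, only uses call sites from $\mathcal P$. The problem $\mathcal P$ is *AST* if in every RST, almost no path has a $\mathcal P$-chain. It is *bAST* if this holds in all RSTs with a basic root.

**Theorem 8 (Chain Criterion).** *Every PTRS $\mathcal R$ is AST iff $\mathcal{DP}(\mathcal R)$ is AST, and it is bAST iff $\mathcal{DP}(\mathcal R)$ is bAST.*

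## 4 The ADP Framework for Arbitrary PTRSs

A *processor* maps an ADP problem to finitely many ADP problems. It is *sound* if the input is AST whenever all outputs are, and *complete* if the converse holds. The notions for bAST are analogous.

Subsets of an AST (or bAST) problem are again AST (or bAST). All our processors return subsets of their input, so they are all complete. Unless stated otherwise, each result holds for both AST and bAST.

### 4.1 Dependency Graph Processor

The *$\mathcal P$-dependency graph* has the nodes $\mathcal P$. There is an edge from a call site with the dependency pair $\ell_1^\#\to u_1^\#$ to one with $\ell_2^\#\to u_2^\#$ if $u_1^\#\sigma_1\to^*_{\mathrm{np}(\mathcal R)}\ell_2^\#\sigma_2$ for some substitutions $\sigma_1,\sigma_2$. The usual over-approximations [1,7] may be used. By an SCC we mean a strongly connected component that contains a cycle.

**Theorem 9 (Dependency Graph Processor).** *The processor that maps $\mathcal P$ to the SCCs of its dependency graph is sound.*

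Since the nodes are single call sites, this also subsumes the usable terms processor of [10].

**Example 10.** For $\mathcal R_{\sf gw}$ we obtain three problems $\mathcal P_{\sf tree}$, $\mathcal P_{\sf geo}$, and $\mathcal P_{\sf rep}$. Each consists of the one recursive call of the respective symbol.

### 4.2 Usable Rules

A *filter* $\tau$ assigns a set of argument indices to every symbol, annotated or not. A position of a term is *regarded* if the path to it only enters arguments $(f,i)$ with $i\in\tau(f)$. The *trivial* filter regards everything.

A set $\mathcal U\subseteq\mathcal R$ *covers* $\mathcal P$ w.r.t. $\tau$ if every $\mathcal P$-chain $\alpha$ satisfies the following for all large $n$:

> If $\pi_n=\alpha_n.q$ for a regarded position $q\ne\varepsilon$ of $(t_n|_{\alpha_n})^\#$, then the rule of step $n$ is in $\mathcal U$.

For bAST, only runs from basic terms are considered here. Clearly, $\mathcal R$ itself always covers $\mathcal P$.

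**Definition 11 (Usable Rules).** $\mathcal U_\tau(\mathcal P)$ is the least set that contains all $f$-rules whenever $f$ occurs

- at a regarded non-root position of $u^\#$, for a dependency pair $\ell^\#\to u^\#$ of $\mathcal P$, or
- at a regarded position of a right-hand side of $\mathcal U_\tau(\mathcal P)$.

The filter $\tau$ is *compatible* with $\mathcal P$ if, in these dependency pairs and rules, every regarded variable occurrence on the right is a copy of a slot that is regarded on the left.

Let $\mathcal P{\uparrow}$ consist of $\mathcal P$ and all call sites that reach $\mathcal P$ in the $\mathcal{DP}(\mathcal R)$-dependency graph.

**Theorem 12 (Usable Rules).**

*(a) Let $\tau$ be compatible with $\mathcal P$. Suppose that $(f,i)$ is affine whenever $f$ is the symbol at a call site of $\mathcal P$ and $i\in\tau(F)$. Then $\mathcal U_\tau(\mathcal P)$ covers $\mathcal P$ w.r.t. $\tau$.*

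*(b) For bAST, $\mathcal U_\tau(\mathcal P{\uparrow})$ covers $\mathcal P$ w.r.t. every filter $\tau$ that is compatible with $\mathcal P{\uparrow}$.*

For non-duplicating PTRSs, (a) always applies to the trivial filter. So the ordinary usable rules suffice for full AST, even without the $C_\varepsilon$-rules $\mathsf h(x,y)\to x$ and $\mathsf h(x,y)\to y$. The counterexample in [10] concerns chain trees, which need not contain minimal threads along their annotations.

### 4.3 Subterm Criterion

**Theorem 13 (Subterm Processor).** *For each root symbol $F$ in the dependency pairs of $\mathcal P$, select an affine argument of $f$. Let $\nu(t)$ denote the selected argument of $t$. Suppose that for every dependency pair $\ell^\#\to u^\#$ of $\mathcal P$:*

- *$\nu(u)$ is a subterm of $\nu(\ell)$ and contains no defined symbol;*
- *all variable occurrences in $\nu(u)$ are copies of slots in $\nu(\ell)$.*

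*Then it is sound to remove all call sites where $\nu(u)\ne\nu(\ell)$.*

For left-linear rules, the second condition follows from the first. Selecting the affine argument $(\mathsf{rep},1)$ solves $\mathcal P_{\sf rep}$.

### 4.4 Reduction Pair Processor

The reduction pair processor of [10] adds up the values of all annotated subterms. We multiply each summand by a weight that bounds the expected number of its copies. By minimality, weights are only needed for contexts that a chain builds for itself.

Let $K(\mathcal P)$ be the least set of copying arguments that contains

- all copying arguments on the path from the root of $r_j$ to a call site of $\mathcal P$ in $r_j$, and
- all copying arguments on the path from the root of $r_j$ to a copy of a slot $\rho$, whenever $\rho$ is a *$K(\mathcal P)$-slot*.

Here a $K(\mathcal P)$-slot is a slot that lies in an argument of the root of $\ell$ which belongs to $K(\mathcal P)$.

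**Definition 14 (Weighted Interpretation).** Let $A$ be $\mathbb N$ or $\mathbb R_{\ge0}$. A *weighted interpretation* for $\mathcal P$ consists of the following multilinear polynomials with coefficients in $A$:

- a polynomial $f_{\rm Pol}(x_1,\dots,x_n)$ for every $n$-ary symbol $f$, annotated or not;
- a *weight* $w_{f,i}(x_1,\dots,x_n)$ for every argument $(f,i)$. It does not depend on $x_i$, its constant coefficient is at least 1, and $w_{f,i}=1$ if $(f,i)\notin K(\mathcal P)$.

As usual, $\mathrm{Pol}(t)$ is the interpretation of a term $t$. For a set $M$ of positions of defined symbols, define
$$
\begin{aligned}
W(t,\varepsilon)&=1,\\
W(f(t_1,\dots,t_n),i.q)&=w_{f,i}(\mathrm{Pol}(t_1),\dots,\mathrm{Pol}(t_n))\cdot W(t_i,q),\\
\mathrm{Val}(t,M)&=\sum_{q\in M}W(t,q)\cdot\mathrm{Pol}((t|_q)^\#).
\end{aligned}
$$
We write $\mathrm{Val}(r_j)$ if $M$ is the set of call sites of $\mathcal P$ in $r_j$.

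Inequalities between polynomials have to hold for all values in $A$.

**Theorem 15 (Reduction Pair Processor).** *Take a weighted interpretation for $\mathcal P$ and sets $\mathcal U,\mathcal R_>\subseteq\mathcal R$. Assume that one of the following holds:*

- *$\mathcal U=\mathcal R$; or*
- *all weights are constant, and $\mathcal U$ covers $\mathcal P$ w.r.t. a filter $\tau$ such that each $f_{\rm Pol}$ only depends on the arguments in $\tau(f)$.*

*Suppose that every rule $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$ satisfies:*

1. *$\mathrm{Pol}(\ell^\#)\ge\sum_jp_j\,\mathrm{Val}(r_j)$.*
2. *If the rule is in $\mathcal U$, then $\mathrm{Pol}(\ell)\ge\sum_jp_j\,\mathrm{Pol}(r_j)$.*
3. *For each $K(\mathcal P)$-slot $\rho$, we have $W(\ell,\rho)\ge\sum_jp_j\sum_{\rho'}W(r_j,\rho')$, where $\rho'$ ranges over the copies of $\rho$ in $r_j$.*
4. *If the rule is in $\mathcal R_>$, then there is a $j$ with $\mathrm{Pol}(\ell^\#)\ge\mathrm{Val}(r_j)+1$ such that (2) and (3) also hold when $r_j$ is given probability 1 and the other right-hand sides probability 0.*

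*Then it is sound to remove all call sites of the rules in $\mathcal R_>$ from $\mathcal P$.*

**Example 16.** For $\mathcal P_{\sf geo}$, we have $K(\mathcal P_{\sf geo})=\varnothing$, and Thm. 12 allows $\mathcal U=\varnothing$. The problem is solved by $\mathsf{Geo}_{\rm Pol}=1$.

For $\mathcal P_{\sf tree}$, we have $K(\mathcal P_{\sf tree})=\{(\mathsf{rep},2)\}$. Take $\mathcal U=\mathcal R_{\sf gw}$ and
$$\mathsf{Tree}_{\rm Pol}=\mathsf{geo}_{\rm Pol}=1,\qquad\mathsf s_{\rm Pol}(x)=x+1,\qquad w_{\mathsf{rep},2}(x,y)=x+1,$$
and map all other symbols to 0. The non-trivial constraints are:

- (1) for the $\mathsf{tree}$-rule: $1\ge p\cdot2$;
- (2) for the $\mathsf{geo}$-rule: $1\ge\frac12\cdot0+\frac12\cdot2$;
- (3) for the second $\mathsf{rep}$-rule: $x+2\ge1+(x+1)$.

Moreover, (4) holds for the outcome $\mathsf{leaf}$. Hence $\mathcal R_{\sf gw}$ is AST for $p\le\frac12$.

This bound is exact. Evaluate $\mathsf{geo}$ to $\mathsf s^k(\mathsf 0)$, which happens with probability $2^{-k-1}$, and then apply the second $\mathsf{rep}$-rule $k$ times. This leaves $k+1$ parallel occurrences of $\mathsf{tree}$. So we obtain a Galton–Watson process with mean $2p$, which survives with positive probability if $p>\frac12$.

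**Remark 17.** For bAST of a weakly spare PTRS, Condition (3) can be omitted if all weights are 1. If every rule in $\mathcal U$ has a single right-hand side, then multilinearity is not needed.

### 4.5 Probability Removal Processor

**Theorem 18 (Probability Removal Processor).** *Let $\mathcal U$ cover $\mathcal P$ w.r.t. the trivial filter. Suppose there is no infinite sequence of dependency pairs $\ell_i^\#\to u_i^\#$ of $\mathcal P$ and substitutions $\sigma_i$ with $u_i^\#\sigma_i\to^*_{\mathrm{np}(\mathcal U)}\ell_{i+1}^\#\sigma_{i+1}$ for all $i$. Then it is sound to map $\mathcal P$ to the empty set of problems.*

In contrast to [10], the rules may be probabilistic here.

### 4.6 Comparison and Limits

If $\mathcal R$ is non-duplicating, then $K(\mathcal P)=\varnothing$. In that case, Thm. 15 with $A=\mathbb N$ and $\mathcal U=\mathcal R$ has exactly the conditions of the reduction pair processor in [10]. By Thms. 9 and 18, every AST proof with the processors of [10] therefore carries over to our framework. The converse fails even without duplication.

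**Example 19.** The following PTRS shuffles a random binary tree:
$$
\begin{aligned}
\mathsf g&\to\{\tfrac12:\mathsf c(\mathsf g,\mathsf g),\ \tfrac12:\mathsf 0\}\\
\mathsf m(\mathsf c(x,y))&\to\{1:\mathsf c(\mathsf m(x),\mathsf m(y))\}\\
\mathsf m(\mathsf c(x,y))&\to\{1:\mathsf c(\mathsf m(y),\mathsf m(x))\}
\end{aligned}
$$
Thm. 13 solves the SCC of $\mathsf m$. Thm. 15 with $\mathsf G_{\rm Pol}=1$ and $\mathcal U=\varnothing$ solves the SCC of $\mathsf g$.

In the processor of [10], a strict decrease of an $\mathsf m$-rule forces $\mathsf c_{\rm Pol}(x,y)>x+y$. This contradicts the constraint $\mathrm{Pol}(\mathsf g)\ge\frac12\mathrm{Pol}(\mathsf c(\mathsf g,\mathsf g))$ that is also imposed there.

One might hope that usable rules and the subterm criterion work for copying arguments as well. They do not.

**Example 20.** The PTRS $\mathcal R_{\sf f}$ from Ex. 5 is not AST, because $\mathsf f(\mathsf{geo})$ starts a Galton–Watson process with mean $\frac32$. The SCC of $\mathsf{geo}$ is AST as in Ex. 16. Hence the SCC of $\mathsf f$ is not.

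Without the requirement of affine arguments, Thm. 13 would solve this SCC. So would Thm. 15 with $\mathcal U=\varnothing$, $\mathsf F_{\rm Pol}(x)=x$, and $\mathsf s_{\rm Pol}(x)=3x+1$. Adding the $C_\varepsilon$-rules would not help, as they are oriented by $\mathsf h_{\rm Pol}(x,y)=x+y$.

## 5 Chain Trees and Modularity

The next two results do not refer to our notion of chains. A call site is *recursive* if it lies on a cycle of the $\mathcal{DP}(\mathcal R)$-dependency graph.

**Theorem 21 (Chain Criterion for Chain Trees).** *Suppose that no recursive call site is at a copying position of its right-hand side. Then $\mathcal R$ is AST iff $\mathcal{DP}(\mathcal R)$ is CT-AST, and $\mathcal R$ is bAST iff $\mathcal{DP}(\mathcal R)$ is CT-bAST.*

The hypothesis holds for all non-duplicating PTRSs. It also holds for all PTRSs whose recursive calls have only constructors above them, however much their rules duplicate. For these systems, the processors of [10,11] can be used without change.

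Termination of ordinary TRSs is modular for non-duplicating systems [14,15]. For full AST, [12] derives modularity through its reduction to innermost rewriting. We need neither non-overlapping nor linear rules.

**Theorem 22 (Modularity).** *Let $\mathcal R=\mathcal R_1\cup\mathcal R_2$ be non-duplicating. For $i=1,2$, assume that whenever a symbol $f$ occurs in a right-hand side of $\mathcal R_i$, all $f$-rules of $\mathcal R$ belong to $\mathcal R_i$. Then $\mathcal R$ is AST iff both $\mathcal R_1$ and $\mathcal R_2$ are AST.*

This includes disjoint unions and unions with shared constructors. We regard all three systems over the joint signature, which is harmless because AST is preserved under signature extensions [12]. The two rules of $\mathcal R_{\sf f}$ show that the theorem fails for duplicating systems.

## 6 Conclusion

Minimal threads extend the ADP framework for full rewriting to all PTRSs. The following table summarizes the changes.

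| | Framework of [10,11] | This paper |
|---|---|---|
| Chain criterion for AST | non-duplicating | all PTRSs |
| Chain criterion for bAST | weakly spare | all PTRSs |
| Usable rules for AST | not available | affine arguments |
| Subterm criterion | innermost rewriting | full rewriting, affine arguments |
| Reduction pairs | sums | weighted sums |

We have not implemented the framework. Its new side conditions are syntactic, and its constraints are polynomial inequalities. We have not adapted the transformational processors of [11] to minimal threads, although Thm. 21 makes those for full rewriting available for a class of duplicating systems. Since AST is undecidable, completeness of the individual processors does not mean that they yield a decision procedure.

## Appendix A: Proofs

### A.1 Minimal Threads

Throughout A.1 and A.2, we fix a run.

**Lemma 23 (Parents).** *Let $q<q'$ be positions of $t_{n+1}$.*

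*(a) We have $\bar q\le\bar q'$, and equality implies $\bar q=\pi_n$.*

*(b) If $q$ is not created and $q'$ lies in the argument $(f,i)$ of $q$, then $\bar q'$ lies in the argument $(f,i)$ of $\bar q$.*

*(c) If $\bar q\ne\bar q'$ and $q'$ lies in a copying argument of $q$, then $\bar q'$ lies in a copying argument of $\bar q$.*

*Proof.* If $q$ is not below $\pi_n$, then $\bar q=q$, and either $\bar q'=q'$ or both $q'$ and $\bar q'$ are below $\pi_n>q$. If $q$ is below a copy of a slot, then so is $q'$, and the parent map translates both in the same way. This proves (b), and also (a) and (c) for non-created $q$.

Let $q$ be created. Then $\bar q=\pi_n\le\bar q'$, which gives (a). Under the assumptions of (c), $q'$ is below a copy $\rho'$ of a slot $\rho$, and $\rho'$ is a copying position of the right-hand side. By Def. 2, $\rho$ lies in a copying argument of the root of the left-hand side. ∎

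We will use the following consequences.

- **(T1)** Ancestor maps are monotonic. Threads that agree at time $n$ agree at all earlier times.
- **(T2)** Any two threads $\alpha,\gamma\le\beta$ are comparable. Indeed, $\alpha_n$ and $\gamma_n$ are comparable for each $n$, and by monotonicity the direction cannot change.
- **(T3)** If $\gamma<\alpha\le\beta$ and $\gamma$ copies $\beta$, then $\gamma$ copies $\alpha$. Indeed, if $\gamma_n\ne\alpha_n$, then $\alpha_n$ and $\beta_n$ lie in the same argument of $\gamma_n$.

A set of positions of a term is *closed* if it contains all positions below its elements. Its *components* are the subterms at its minimal positions.

**Lemma 24 (Passive Steps).** *Let $B\subseteq\mathrm{Pos}(t_n)$ and $B'\subseteq\mathrm{Pos}(t_{n+1})$ be closed. Suppose that the parent map sends $B'$ injectively into $B$, and that no parent of an element of $B'$ is above $\pi_n$. Then the parent map identifies the components of $B'$ with subterms at pairwise parallel positions in $B$.*

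*Proof.* For $q\in B'$, the parent $\bar q$ is parallel to $\pi_n$ or below a slot. So $t_{n+1}|_q=t_n|_{\bar q}$, and the parent of $q.\chi$ is $\bar q.\chi$. Let $q,q'$ be minimal in $B'$ with $\bar q'=\bar q.\chi$. Injectivity gives $q'=q.\chi$, and hence $q=q'$. ∎

The next proof labels symbols and applies a path order, in the spirit of the enrichments of [6].

**Lemma 25 (Active Threads).** *For $n\ge m$, let $B_n\subseteq\mathrm{Pos}(t_n)$ be closed. Suppose that the parent map sends $B_{n+1}$ into $B_n$, and does so injectively whenever $\pi_n\notin B_n$. If $\pi_n\in B_n$ for infinitely many $n$, then there is an active thread $\beta$ with $\beta_n\in B_n$ for all $n\ge m$.*

*Proof.* Label all positions of $t_m$ by $m-1$. Positions created in step $n\ge m$ get the label $n$, and all others inherit the label of their parent. Let $k\succ n$ if $\pi_n\in B_n$ and $\pi_n$ has the label $k$ in $t_n$.

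In an infinite sequence $k_0\succ k_1\succ\cdots$, the position $\pi_{k_i}$ is an ancestor of $\pi_{k_{i+1}}$ for all $i\ge1$. These positions and their ancestors form the desired thread. So assume for a contradiction that $\succ$ is well founded.

Compare labeled symbols by $\succ^+$ on their labels, treating variables as constants. The recursive path order for a well-founded precedence is well founded, is closed under contexts, and contains the proper subterm relation [5]. Let $C_n$ be the multiset of labeled components of $B_n$. Replacing terms by subterms at pairwise parallel positions does not increase such a multiset.

If $\pi_n\notin B_n$, then no position above $\pi_n$ is in $B_n$. Hence $C_n\ge C_{n+1}$ by Lemma 24.

If $\pi_n\in B_n$, then every created symbol is smaller than the root of the redex, and every copy of a slot carries a labeled proper subterm of the redex. So the component containing $\pi_n$ decreases strictly. Every position of $B_{n+1}$ is below a minimal position of $B_n$. Hence $C_n>C_{n+1}$.

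The second case occurs infinitely often, which contradicts well-foundedness of the multiset extension. ∎

**Lemma 26 (Limits).** *Let $S$ be a non-empty, totally ordered set of active threads. Then its pointwise maximum $\sup S$ and its pointwise minimum $\inf S$ are active threads.*

*Proof.* Let $\gamma$ be either sequence. It is well defined because each $\mathrm{Pos}(t_n)$ is finite. As $S$ is totally ordered, for each $n$ some element of $S$ agrees with $\gamma$ at both $n$ and $n+1$. So $\gamma$ is a thread.

If $\gamma\in S$, we are done. Otherwise, for any $m$, choose $\alpha\in S$ with $\alpha_m=\gamma_m$. By (T1), there is an $n\ge m$ with $\alpha_n=\gamma_n$ and $\alpha_{n+1}\ne\gamma_{n+1}$. The latter two positions are comparable, so $\gamma$ fires at $n$ by Lemma 23(a). ∎

**Proof of Thm. 6.** Let $Z$ be the set of active threads that no active thread copies. Lemma 25 with $B_n=\mathrm{Pos}(t_n)$ yields an active thread. By (T2) and Lemma 26, there is a least active thread among those $\le$ it. This thread is in $Z$, so $Z\ne\varnothing$.

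Let $S\subseteq Z$ be non-empty and totally ordered. Suppose that an active thread $\gamma$ copies $\sup S$. Choose $n$ and $\alpha\in S$ with $\gamma_n<(\sup S)_n=\alpha_n$. Then $\gamma<\alpha$ by (T2), and $\gamma$ copies $\alpha$ by (T3). This is impossible, so $\sup S\in Z$. By Zorn's lemma, $Z$ has a maximal element $\alpha$.

Suppose that $\alpha$ consumes an active thread $\beta$. Then $\beta_m$ lies in an affine argument of $\alpha_m$ for some $m$. Define
$$S=\{\delta'\mid\delta'\text{ is active},\ \delta'\le\beta,\ \alpha_m<\delta'_m\},\qquad\delta=\inf S.$$
We have $\beta\in S$. By (T2) and Lemma 26, $\delta$ is active and $\alpha<\delta$. Moreover, $\delta_m$ lies in the same affine argument of $\alpha_m$ as $\beta_m$.

By maximality of $\alpha$, some active thread $\gamma$ copies $\delta$. Since $\gamma<\delta$, we have $\gamma\notin S$, and therefore $\gamma_m\le\alpha_m<\delta_m$. So $\delta_m$ lies in a copying argument of $\gamma_m$, which excludes $\gamma_m=\alpha_m$. Thus $\gamma<\alpha$ by (T2), and $\gamma$ copies $\alpha$ by (T3). This contradicts $\alpha\in Z$. Hence $\alpha$ is minimal. ∎

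**Proof of Thm. 8.** By Thm. 6, a maximal path of an RST has a $\mathcal{DP}(\mathcal R)$-chain iff it is infinite. ∎

### A.2 Contexts and Arguments of Minimal Threads

**Lemma 27 (Old Contexts).** *Let $\alpha$ be minimal and $m\in\mathbb N$. There are only finitely many $n\ge m$ such that $\alpha_n$ lies in a copying argument of $\pi_n$ and $\mathrm{anc}_m(\pi_n)\ne\alpha_m$.*

*Proof.* Consider all pairs $(n,q)$ with $n\ge m$ such that $\alpha_n$ lies in a copying argument of $q$ and $\mathrm{anc}_m(q)\ne\alpha_m$. By Lemma 23(c), the parent map turns these pairs into a forest. It has finite levels, and all its roots are on level $m$.

Say that $(n,q)$ fires if $q=\pi_n$. Positions on one level are comparable, because they are all above $\alpha_n$. So by Lemma 23(a), a node that does not fire has at most one child.

Suppose that infinitely many nodes fire. By König's lemma, there is an infinite branch in which every node has infinitely many firing descendants. This branch fires infinitely often, because the forest only splits at firing nodes. Extending it by ancestors gives an active thread, which copies $\alpha$ by Lemma 23(c). This contradicts minimality. ∎

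**Lemma 28 (Old Arguments).** *Let $\alpha$ be minimal and $m\in\mathbb N$. For $n\ge m$, define*
$$B_n=\{q\in\mathrm{Pos}(t_n)\mid q>\alpha_n\text{ and }\mathrm{anc}_m(q)\text{ lies in an affine argument of }\alpha_m\}.$$
*Then $\pi_n\in B_n$ for only finitely many $n$.*

*Proof.* By (T1), each $B_n$ is closed and the parent map sends $B_{n+1}$ into $B_n$. We show that it does so injectively if $\pi_n\notin B_n$.

Otherwise, two positions in $B_{n+1}$ have the same parent $q\in B_n$, and $q\ne\pi_n$. They must lie below two different copies of a slot. So $q$ lies in a copying argument of $\pi_n$. Since $\alpha_{n+1}$ is above both positions, it is created or strictly above $\pi_n$. Hence $\alpha_n\le\pi_n<q$, and thus
$$\alpha_m\le\mathrm{anc}_m(\pi_n)\le\mathrm{anc}_m(q).$$
If the first inequality were strict, we would have $\pi_n\in B_n$. So it is an equality. The ancestors of $\pi_n$ and $q$ then differ at time $m$, and hence at all times between $m$ and $n$. Repeated use of Lemma 23(c) shows that $\mathrm{anc}_m(q)$ lies in a copying argument of $\alpha_m$. This contradicts $q\in B_n$.

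Now suppose that $\pi_n\in B_n$ infinitely often. Lemma 25 yields an active thread $\beta>\alpha$ such that $\beta_m$ lies in an affine argument of $\alpha_m$. So $\alpha$ consumes $\beta$, which contradicts minimality. ∎

**Lemma 29 (Relevant Contexts).** *Let $\alpha$ be a $\mathcal P$-chain. For all large $n$, if $\alpha_n$ lies in a copying argument of $\pi_n$, then this argument is in $K(\mathcal P)$.*

*Proof.* Let $\alpha$ use only call sites from $\mathcal P$ from step $m$ on. By Lemma 27, it suffices to prove the following for all $n\ge m$: if $\alpha_n$ lies in a copying argument $(f,i)$ of a position $q$ with $\mathrm{anc}_m(q)=\alpha_m$, then $(f,i)\in K(\mathcal P)$.

For $n=m$, there is no such $q$. Consider such a $q$ at time $n+1$.

- If $q$ is not created, use Lemma 23(b) and the induction hypothesis.
- If $q$ is created and $\alpha$ fires at $n$, then $(f,i)$ is on the path to a call site of $\mathcal P$.
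- If $q$ is created and $\alpha$ does not fire at $n$, then $\alpha_{n+1}$ is below a copy of a slot $\rho$, and $(f,i)$ is on the path to this copy. By Lemma 23(c) and the induction hypothesis, $\rho$ is a $K(\mathcal P)$-slot.

In each case, $(f,i)\in K(\mathcal P)$. ∎

### A.3 Processors

For a thread $\alpha$, let $s_n=t_n|_{\alpha_n}$. If $\pi_n$ is not below $\alpha_n$, then $s_{n+1}=s_n$, and the parent of $\alpha_{n+1}.\chi$ is $\alpha_n.\chi$. If $\pi_n>\alpha_n$, then $s_n$ rewrites to $s_{n+1}$ at a non-root position. So the dependency pairs used at two consecutive firings of an active thread satisfy
$$u_1^\#\sigma_1\to^*_{\mathrm{np}(\mathcal R)}\ell_2^\#\sigma_2,\tag{$*$}$$
where the steps are exactly those performed strictly below $\alpha$ in between.

**Proof of Thm. 9.** By $(*)$, the call sites used by a $\mathcal P$-chain eventually form an infinite path in the finite $\mathcal P$-dependency graph. So the chain is a $\mathcal P'$-chain for some SCC $\mathcal P'$. A finite union of null sets is null. ∎

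**Proof of Thm. 18.** By $(*)$ and the definition of covering, a tail of a $\mathcal P$-chain would give a sequence of the excluded form. So there is no $\mathcal P$-chain. ∎

**Proof of Thm. 12.** (a) Let $\alpha$ be a $\mathcal P$-chain and $\mathcal U=\mathcal U_\tau(\mathcal P)$. Choose $m$ such that $\alpha$ fires at $m-1$ and uses only call sites from $\mathcal P$ from that step on. Take the sets $B_n$ of Lemma 28. Note that a position strictly below $\alpha_{n+1}$ is in $B_{n+1}$ if its parent is in $B_n$.

Call a position of $t_n$ *good* if it is in $B_n$ or all rules for its symbol are in $\mathcal U$. We claim that $\alpha_n.q$ is good for all $n\ge m$ and all regarded positions $q\ne\varepsilon$ of $s_n^\#$.

For $n=m$, all these positions lie in affine arguments of $\alpha_m$, so they are in $B_m$. In the induction step, nothing changes if $\pi_n$ is not below $\alpha_n$. Otherwise, only positions below $\pi_n$ need attention.

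- If $\pi_n>\alpha_n$ is not regarded in $s_n^\#$, then no position below it is regarded after the step.
- If $\pi_n\in B_n$, then all positions below it are in $B_{n+1}$.
- Otherwise, either $\alpha$ fires and uses a call site from $\mathcal P$, or the applied rule is in $\mathcal U$ by the induction hypothesis. The regarded created positions other than $\alpha_{n+1}$ are good by Def. 11. By compatibility, every regarded position below a copy of a slot has a regarded parent strictly below $\alpha_n$. This parent is good and carries the same symbol, so the position is good.

This proves the claim. By Lemma 28, $\pi_n\notin B_n$ for all large $n$. Hence $\mathcal U$ covers $\mathcal P$.

(b) Every position of an active thread carries a defined symbol. So if $t_0$ is basic, then $\alpha_0=\varepsilon$. By $(*)$, all call sites used by a $\mathcal P$-chain are in $\mathcal P{\uparrow}$. Now repeat the induction with $\mathcal P{\uparrow}$, $m=0$, and $B_n=\varnothing$. The base case holds because $t_0$ has no defined symbols at non-root positions. ∎

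**Proof of Thm. 13.** Let $\tau$ regard the selected arguments of annotated symbols and all arguments of the other symbols. By assumption, $\mathcal U_\tau(\mathcal P)=\varnothing$ and $\tau$ is compatible with $\mathcal P$.

By Thm. 12(a), along a $\mathcal P$-chain there is eventually no step inside $\nu(s_n)$. So the size of $\nu(s_n)$ is eventually non-increasing, and it decreases whenever a call site with $\nu(u)\ne\nu(\ell)$ is used. Such call sites are therefore used only finitely often. ∎

**Proof of Thm. 15.** If $\mathcal U=\mathcal R$, let $\tau$ be the trivial filter. Fix an RST, with a basic root in the case of bAST, and interpret the variables in its terms by 0.

*(I) Marking positions.* Fix a node $v$ at depth $m$ and a position $q_0$ of a defined symbol in its term. Along each path through $v$, we define sets $M_n$ of *marked* positions of $t_n$. Let $M_m=\{q_0\}$. A position $q$ is in $M_{n+1}$ iff $\bar q\in M_n$ and the following hold:

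- If $\bar q=\pi_n$, then $q$ corresponds to a call site from $\mathcal P$.
- If $\bar q>\pi_n$, then $\bar q$ lies in an argument of $\pi_n$ that is affine or in $K(\mathcal P)$.
- If $\bar q<\pi_n$ and the redex is at a regarded position of $(t_n|_{\bar q})^\#$, then the applied rule is in $\mathcal U$.

All marked positions carry defined symbols, and $M_n$ only depends on the path up to depth $n$. Call step $n$ *strict* if $\pi_n\in M_n$ and its rule is in $\mathcal R_>$.

By Lemma 29 and the definition of covering, every $\mathcal P$-chain $\alpha$ satisfies the three conditions from some time $m$ on. For the corresponding node $v$ and $q_0=\alpha_m$, we thus have $\alpha_n\in M_n$ for all $n\ge m$.

There are only countably many pairs $(v,q_0)$. So it suffices to show, for each pair, that almost no path through $v$ has infinitely many strict steps. Then, outside a null set, every $\mathcal P$-chain is a chain of the resulting problem.

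*(II) A supermartingale.* Let $X_n=\mathrm{Val}(t_n,M_n)$, kept constant once a leaf is reached. Consider a step that rewrites $t$ at $\pi$, where $t|_\pi=\ell\sigma$. As $w_{f,i}$ does not depend on $x_i$, the number $c=W(t,\pi)\ge1$ is the same before and after the step. We compare the contribution of a marked position $q$ of $t$ with the contributions of its marked children. Positions without marked children can only decrease the value.

*Case 1: $q$ is not below $\pi$.* Whether $q$ stays marked does not depend on the outcome $j$. Assume that it does. We view its contribution as a function of the value $y$ of the subterm at $\pi$.

If $q<\pi$, then $W(t,q)$ is independent of $y$, and $\mathrm{Pol}((t|_q)^\#)$ has degree at most 1 in $y$ by multilinearity. If $q$ is parallel to $\pi$, then only the weight at their longest common prefix can depend on $y$, again with degree at most 1. So the contribution is $a+by$ with $a,b\ge0$.

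If the rule is in $\mathcal U$, then its expectation does not increase, by (2). Otherwise $b=0$, because the weights are constant and, for $q<\pi$, the redex is not regarded.

*Case 2: $q=\pi$.* The contribution $c\cdot\mathrm{Pol}(\ell^\#\sigma)$ is replaced by $c\cdot\mathrm{Val}(r_j)$, evaluated at the values $\mathrm{Pol}(x\sigma)$ of the variables. By (1), its expectation does not increase.

*Case 3: $q=\pi.\rho.\chi$ for a slot $\rho$ with the variable $x$.* Let $z=W(x\sigma,\chi)\cdot\mathrm{Pol}((x\sigma|_\chi)^\#)$. The contribution $c\cdot W(\ell\sigma,\rho)\cdot z$ is replaced by at most
$$c\cdot\sum_{\rho'}W(r_j\sigma,\rho')\cdot z,$$
where $\rho'$ ranges over the copies of $\rho$ in $r_j$. For a $K(\mathcal P)$-slot, the expectation does not increase, by (3). A slot in an affine argument has at most one copy in $r_j$. This copy is not at a copying position and so has weight 1, which means that no outcome increases the contribution. For all other slots, $q$ has no marked children.

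All remaining positions have no children. Hence $(X_n)_{n\ge m}$ is a non-negative supermartingale, conditional on reaching $v$. Each $X_n$ takes only finitely many values and is therefore integrable.

*(III) Strict steps.* In a strict step, take the outcome $j$ from (4). For this outcome, no contribution from Case 1 or Case 3 increases, and the contribution from Case 2 drops by at least $c\ge1$. So $X_{n+1}\le X_n-1$ has conditional probability at least $p_{\min}$, the least probability occurring in $\mathcal R$.

We use two standard facts [16]. A non-negative supermartingale converges almost surely to a finite limit. By Lévy's extension of the Borel–Cantelli lemma, adapted events occur infinitely often almost surely on the set where the sum of their conditional probabilities diverges.

By the second fact, on almost every path with infinitely many strict steps, $X_n$ drops by at least 1 infinitely often. By the first fact, these paths form a null set. ∎

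*Proof of Remark 17.* The subterm at an active thread is never a normal form. So for bAST of a weakly spare PTRS, we may also drop all marks below slots whose variable occurs more often in some $r_j$ than in $\ell$. Every other slot has at most one copy in each $r_j$, which settles Case 3 for weights 1.

Multilinearity was only used in Case 1. If all rules in $\mathcal U$ have a single right-hand side, then it suffices there that the contribution is weakly monotonic in $y$. ∎

### A.4 Chain Trees and Modularity

**Proof of Thm. 21.** Erasing the annotations of a chain tree gives an RST. This proves both "only if" directions.

Conversely, consider an RST whose infinite paths have positive probability. For every node $v$ and every position $q$ of a defined symbol in its term, we annotate the tree according to Sect. 2.3 as follows.

- At the root, annotate all defined symbols. For a basic term $t$, this gives $t^\#$.
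- On the path to $v$, select the variable occurrences so that all ancestors of $q$, and $q$ itself, are annotated. This is possible because they carry defined symbols and there is only one of them in each term.
- In all other steps, let each slot with exactly one copy pass its annotations to that copy.

Let $E_{v,q}$ be the set of paths that have infinitely many steps at annotated positions.

Let $\mathcal P$ be the set of recursive call sites. By assumption, $K(\mathcal P)=\varnothing$. By Thm. 6 and $(*)$, every run has a $\mathcal P$-chain $\alpha$. By Lemma 29, there is an $m$ such that $\alpha_n$ does not lie in a copying argument of $\pi_n$ for any $n\ge m$. Let $v$ be the node of the run at depth $m$, and let $q=\alpha_m$. Then $\alpha$ is annotated at all times, so the run is in $E_{v,q}$. There are only countably many sets $E_{v,q}$, so one of them, say $E$, has a probability $\eta>0$.

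For each $k\ge1$, choose a depth $d_k$ such that the paths in $E$ with fewer than $k$ annotated steps before depth $d_k$ have probability at most $\eta/2^{k+1}$. For every $k$, turn each node at depth $d_k$ that is reached with fewer than $k$ annotated steps into a leaf.

Every remaining infinite path has infinitely many annotated steps, so we obtain a chain tree. Its infinite paths have probability at least $\eta/2$. ∎

**Proof of Thm. 22.** Every $\mathcal R_i$-RST is an $\mathcal R$-RST, which gives one direction. For the other, let both $\mathcal R_i$ be AST.

*(I) A uniform bound.* Fix $i$. Define $h_0(s)=1$ and
$$h_{k+1}(s)=\max\Big\{\sum_jp_j\,h_k(s_j)\ \Big|\ s\to_{\mathcal R_i}\{p_j:s_j\}_j\Big\},\qquad\max\varnothing=0.$$
The functions $h_k$ decrease to a limit $h$. Each term admits only finitely many steps, so $h$ is a fixed point of this recursion.

Build an $\mathcal R_i$-RST from $s$ that applies a step attaining the maximum for $h$ at every reducible term. Since $h\le1$ and $h$ vanishes on normal forms, every depth is reached with probability at least $h(s)$. As $\mathcal R_i$ is AST, we get $h(s)=0$. Hence $h_k(s)\to0$ for all $s$.

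*(II) Internal steps.* Fix an $\mathcal R$-RST, a node $v$ at depth $m$, and an $i\in\{1,2\}$. Along the paths through $v$, let $B_m=\mathrm{Pos}(t_m)$. Let $B_{n+1}$ consist of all $q$ with $\bar q\in B_n$, except that we omit those with $\bar q\le\pi_n$ if the applied rule is not in $\mathcal R_i$. By (T1), all $B_n$ are closed. Call step $n$ *internal* if $\pi_n\in B_n$ and its rule is in $\mathcal R_i$.

Starting with $u_m=t_m$, we maintain a term $u_n$ that contains the components of $B_n$ at pairwise parallel positions. An internal step rewrites one component, and we perform the same $\mathcal R_i$-step in $u_n$.

In any other step, no element of $B_{n+1}$ has a parent above $\pi_n$. Since $\mathcal R$ is non-duplicating, the parent map is injective on $B_{n+1}$. So by Lemma 24 we can take $u_{n+1}=u_n$.

By induction on $N$, from any node with the associated term $u$, the probability of at least $k$ internal steps among the next $N$ steps is at most $h_k(u)$. By (I), almost no path through $v$ has infinitely many internal steps.

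*(III) Every run is covered.* Let $\alpha$ be a minimal thread of a run, and let the rule of its first firing be in $\mathcal R_i$. By the assumption on right-hand sides, the rules of all its later firings are in $\mathcal R_i$. The same assumption shows that all usable rules of the call sites of $\mathcal R_i$ are in $\mathcal R_i$.

All arguments are affine, so Thm. 12(a) applies to the trivial filter. Hence from some time $m$ on, every step at a position below $\alpha$, including $\alpha$ itself, uses a rule of $\mathcal R_i$. For this $i$ and the node $v$ of the run at depth $m$, we get $\alpha_n\in B_n$ for all $n\ge m$. So the run has infinitely many internal steps.

The infinite paths are therefore contained in countably many null sets, and $\mathcal R$ is AST. ∎
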